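# Dimension spectra of simple groups without small cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournier-Facio and Sun proved that every subset of $\mathbb N\cup\{\infty\}$, with the obvious exceptions, is the set of dimensions of the subgroups of a finitely generated torsion-free simple group. We prove this using only textbook CAT(0) geometry. The group is built by repeatedly gluing a polygon to a nonpositively curved orbispace, and one estimate on angles justifies every gluing.

## 1. Introduction

We write $\dim G=d$ if $\mathrm{hd}_RG=\mathrm{cd}_RG=\mathrm{gd}\,G=d$ for every nonzero commutative unital ring $R$.

**Theorem A** (Fournier-Facio–Sun [FS]). *Let $\{0,1\}\subsetneq S\subseteq\mathbb N\cup\{\infty\}$, where $S$ is finite or $\infty\in S$. There is a 2-generated torsion-free simple group $G$ such that $\dim H$ is defined for every $H\le G$, the set of these dimensions is $S$, and $\dim H<\dim G$ whenever $H\ne G$.*

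This is the main theorem of [FS] in its strongest form, called there exact sharp realization.

**Previous work.** Ol'shanskii's torsion-free Tarski monsters realize $\{0,1,2\}$, and he and Obraztsov built monsters with prescribed subgroups [Ol1, Ob]. To my knowledge, the only proof of Theorem A is that of [FS]. It combines hyperbolically embedded subgroups, small cancellation over acylindrically hyperbolic groups [Hu], the Cohen–Lyndon theorem for Dehn fillings [Su], and a description of the classifying spaces of such fillings. Fournier-Facio and Sauer [FSa, §4] give a shorter inductive step for hyperbolic groups, which still rests on the Dehn filling and Cohen–Lyndon theorems.

**What is new.** The proof below uses none of these theories, no coarse hyperbolicity and no van Kampen diagrams. The idea is to make two elements $a,b$ fix points of a CAT(0) space *before* imposing a relation $g\in\langle a,b\rangle$. High powers of $a$ and $b$ then turn through large angles, so the relation can be imposed by gluing on a polygon without losing nonpositive curvature. Asphericity follows from the Cartan–Hadamard theorem. In the limit every nontrivial element fixes exactly one point, which makes the classification of subgroups immediate.

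The direct limit scheme is Ol'shanskii's [Ol2]. The use of curvature in place of small cancellation goes back to Gromov [Gr]. In §6 we borrow two devices that Brown [Br] used for 2-complexes: creating excess angle, and attaching triangular "fins" to separate overlapping geodesics. We adapt them to higher dimensions and infinite stabilizers.

**Standard tools.** Besides elementary CAT(0) geometry and algebraic topology, we use the following.

* **(T1)** Gluing CAT(0) spaces along a geodesic segment gives a CAT(0) space in which the pieces are convex. This may be iterated countably often (Reshetnyak; [BH, II.11]).
* **(T2)** Riemannian manifolds of nonpositive curvature are locally CAT(0). Euclidean and hyperbolic cones over CAT(1) spaces are CAT(0) [BH, II.1A.6, II.3.14].
* **(T3)** An isometry of a CAT(0) space whose displacement attains a positive minimum translates a geodesic line, called an axis [BH, II.6.8].
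* **(T4)** The Cartan–Hadamard theorem, for spaces [BH, II.4.1] and for orbispaces [BH, III.$\mathcal G$.2.15]. We need the following case. Let $Q$ be a compact connected length space, locally CAT(0) away from finitely many points. Suppose that a ball about each of these points is given as $Y/P$, where $Y$ is a complete CAT(0) ball, and $P$ acts by isometries, fixing the centre and acting freely with discrete orbits elsewhere. Then $Q=X/G$, where $X$ is complete and CAT(0), $G$ is the orbispace fundamental group, and the action has the given local charts.
* **(T5)** For each $n\ge2$ there is a closed orientable hyperbolic $n$-manifold $M^n$ [Bo].

## 2. Models and two moves

A *germ* at a point $q$ of a CAT(0) space is a germ of a geodesic issuing from $q$. We allow angles greater than $\pi$. Namely, $\angle(\alpha,\beta)\in[0,\infty]$ is the infimum of the sums of Alexandrov angles along chains of germs from $\alpha$ to $\beta$ whose steps are less than $\pi$. The germs at $q$ with this distance form the *link*, and the Alexandrov angle is $\min(\angle,\pi)$. In a gluing as in (T1), the links are glued along the germs of the segment, by Alexandrov's lemma.

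A *turn* is an unordered pair of germs at one point. A broken geodesic is a geodesic exactly when all its turns have angle at least $\pi$. A turn is *wide* if its angle exceeds $\pi$.

A *book* is a line, the spine, with finitely many pages attached (possibly none). A page is a hyperbolic half-plane glued along its boundary, or a hyperbolic space of dimension at least 2 glued along a geodesic. Each page has its own constant negative curvature. A point is *regular* if it has a neighbourhood isometric to an open subset of a book.

**Definition.** A *model* $(G,X)$ is an isometric action of a countable group on a complete CAT(0) space satisfying the following conditions.

* **(M1)** Orbits are discrete, $X/G$ is compact, and stabilizers are torsion-free. The set $V$ of *marked* points, those with nontrivial stabilizer, consists of finitely many orbits.
* **(M2)** Distinct germs at a point $q$ make a positive angle. For germs $\alpha,\beta$ at $q$ and $C<\infty$, only finitely many $g\in G_q$ satisfy $\angle(\alpha,g\beta)\le C$.
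* **(M3)** The set of non-regular points has bounded path components.

Any finite union of orbits is uniformly discrete. An element that preserves a nondegenerate segment fixes its midpoint and has trivial square, so it is trivial. In particular, **a nontrivial element fixes at most one point, and fixes no germ.**

An *extension* of $(G,X)$ is a model $(G',X')$ with a homomorphism $G\to G'$ and an equivariant map $V\to V'$ that keeps distinct orbits distinct and induces isomorphisms of stabilizers. The homomorphism need not be injective.

For example, join an unmarked point of $X/G$ by an interval to a closed hyperbolic manifold $M$, or to a new marked point with countable torsion-free group $P$. This gives an extension with group $G*\pi_1M$ or $G*P$, acting on the usual tree of spaces.

The two main moves are as follows. They are proved in §5 and §6.

**Proposition 1.** *Let $(G,X)$ be a model, let $a,b\in G\setminus\{1\}$ fix distinct points, and let $g\in G$. There are $r\in\langle a,b\rangle g\langle a,b\rangle$ and an extension whose homomorphism is the quotient map $G\to G/\langle\!\langle r\rangle\!\rangle$. Attaching a 2-cell along $r$ to any $K(G,1)$ gives an aspherical complex.*

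**Proposition 2.** *Let $(G,X)$ be a model and $a\in G$. There is an extension $(G,X')$, with the identity homomorphism, in which $a$ fixes a point.*

## 3. Proof of Theorem A from the two moves

**Theorem B.** *Let $\{P_i\}$ be nontrivial countable torsion-free groups and let $\{M_j\}$ be closed hyperbolic manifolds, both families being countable and possibly empty. There is a 2-generated torsion-free simple group $G$ such that:*

1. *each $P_i$ is a proper subgroup of $G$, and every proper subgroup is cyclic or conjugate into some $P_i$;*
2. *a $K(G,1)$ is obtained by attaching 2-cells to $S^1\vee S^1\vee\bigvee_iK(P_i,1)\vee\bigvee_jM_j$, for any chosen complexes $K(P_i,1)$.*

*Proof.* Start with $G_0=\mathbb Z*\mathbb Z$ acting on its Bass–Serre tree. By a diagonal enumeration, build a sequence of extensions $(G_n,X_n)$ that performs all the following tasks.

* Add each $P_i$ and each $\pi_1M_j$ once, as a free factor.
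* For every $n$ and every $a,b,g\in G_n$, at some later stage apply Proposition 2 to the images of $a$ and $b$. If these images are nontrivial and now fix distinct points, apply Proposition 1. This puts the image of $g$ in the image of $\langle a,b\rangle$.

The group $G=\varinjlim G_n$ acts on the set $V=\varinjlim V_n$, which has at least two orbits. The stabilizers are the conjugates of the $P_i$ together with some infinite cyclic groups.

Every nontrivial element fixes a point of $V$. It fixes only one, since otherwise it would fix two points at a finite stage. Hence $G$ is torsion-free and has no global fixed point.

By construction, any two nontrivial elements with different fixed points generate $G$. So $G$ is 2-generated and every proper subgroup fixes a point, which proves (1). A nontrivial proper normal subgroup would have a unique fixed point, and $G$ would fix that point. Thus $G$ is simple.

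Finally, each step leaves the classifying space unchanged, wedges on some $K(P_i,1)$ or $M_j$, or attaches a 2-cell. An increasing union of aspherical complexes is aspherical, which proves (2). ∎

*Proof of Theorem A.* Recall that $\mathrm{hd}_R\le\mathrm{cd}_R\le\mathrm{gd}$, and that attaching 2-cells is injective on $H_n(-;R)$ for $n\ge2$. Theorem B, applied to the single manifold $M^n$ and no groups $P_i$, therefore gives a group $T_n$ with $\dim T_n=n$ whose proper subgroups are cyclic.

Let $d=\max S$, so $2\le d\le\infty$. Apply Theorem B to the groups $T_n$ with $n\in S$ and $2\le n<d$. Use the manifold $M^d$ if $d<\infty$, and all the $M^n$ if $d=\infty$. By (2), $\dim G=d$. By (1), the proper subgroups of $G$ are, up to isomorphism, exactly $1$, $\mathbb Z$ and these $T_n$. Their dimensions form the set $S\setminus\{d\}$. ∎

## 4. Gluing a polygon

Our spaces will not be polyhedral, so we use the following substitute for Gromov's link condition.

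**Lemma 3.** *Let a group $F$ act by isometries on a CAT(0) space $Z$, fixing a point $q$. Suppose there is $\varepsilon>0$ with $\angle(\xi,f\xi)\ge2\pi+\varepsilon$ for all germs $\xi$ at $q$ and all $f\ne1$. Then $Z/F$ is CAT(0), and its link at $q$ is the quotient of the link in $Z$.*

*Proof.* For $x,z\ne q$ we have $d(x,fz)\le d(x,q)+d(q,z)$, with equality when $\angle_q(x,fz)\ge\pi$. At most one $f$ satisfies $\angle_q(x,fz)<\pi+\varepsilon/2$. Hence some $f$ minimizes $d(x,fz)$ and continues to do so when $x$ is moved slightly, or when $x$ and $z$ are moved towards $q$. So $Z/F$ is geodesic and has the stated link. Away from $q$, the projection is a locally isometric covering.

A geodesic space is CAT(0) if and only if $d(z,\gamma(t))^2-t^2$ is convex for every point $z$ and unit speed geodesic $\gamma$. Convexity is local in $t$. It therefore suffices to lift a geodesic $\gamma$ of $Z/F$, near any time $t_0$, so that its distances to $z$ equal the distances to one fixed lift of $z$. The lift is a geodesic because the projection is 1-Lipschitz.

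If $\gamma(t_0)\ne q$, the first paragraph provides such a lift. If $\gamma(t_0)=q$, lift the two halves of $\gamma$ separately, each as close as possible to the lift of $z$. ∎

We use two kinds of polygon $D$, each with some constant negative curvature.

* A *fin* is a triangle. It will be attached along two of its sides.
* A *fan* is made of finitely many isosceles triangles, glued cyclically along their legs around a common apex. It will be attached along its whole boundary. Either the apex has total angle at least $2\pi$, or it is marked with the group $\mathbb Z$, its chart being the infinite cyclic branched cover.

A *corner* of $D$ is a vertex between two attached sides. Given finitely many base lengths, we can make all base angles as close to $\pi/2$ as we like, by taking the legs long and then the curvature close to $0$. So fans can have all corner angles close to $\pi$.

We attach $D$ to the orbispace $X/G$, preserving arc length, along the image of a broken geodesic in $X$. For a fan, we use one period of a periodic broken geodesic. Each corner, and each interior point of an attached side, then determines a $G$-orbit of turns.

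**Lemma 4.** *Let $(G,X)$ be a model and $\mathcal E$ a finite set of segments in $X$. The following holds for all sufficiently small $\varepsilon>0$. Attach a polygon $D$ along a path whose sides are translates of segments in $\mathcal E$, and suppose that at every corner:*

* *(a) the angle of $D$ lies in $[\pi-\varepsilon,\pi]$;*
* *(b) the turn has angle at least $\pi+2\varepsilon$ in $X$;*
* *(c) no other point of $\partial D$ determines the same orbit of turns.*

*Then $(X/G)\cup D=X'/G'$ for an extension $(G',X')$ of $(G,X)$.*

*Proof.* Call the translates of endpoints of segments in $\mathcal E$ *vertices*. Let $\mathcal A$ be the set of germs at vertices that run along translates of segments in $\mathcal E$. It consists of finitely many orbits. By (M2), we may take $\varepsilon\le\pi/4$ so small that distinct germs of $\mathcal A$ at the same point make an angle of at least $3\varepsilon$.

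*Charts.* Away from the attached sides, $D$ has CAT(0) charts by (T2). For $q\in X$, take a ball $Y$ about $q$ so small that every translate of a side meets it in a radius, in a diameter, or not at all. The new chart $Y'$ at $q$ consists of $Y$ and finitely many $G_q$-orbits of hyperbolic sectors, of three kinds:

* half-discs, glued along diameters;
* sectors glued along one radius, at the ends of the free side of a fin;
* corner sectors, glued along two radii.

Let $\Lambda'$ be the link of $Y$ with an interval attached for each sector. Intervals of the second kind are dead ends. Call the others *arcs*; they have length at least $\pi-\varepsilon$. The estimate behind the whole construction is this:

> (†) A path in $\Lambda'$ from $\alpha\in\mathcal A$ to $\beta\in\mathcal A$ has length at least $\min\{\angle(\alpha,\beta),\,\pi+2\varepsilon\}$, unless it makes exactly one arc crossing and that crossing goes from $\alpha$ to $\beta$.

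Indeed, a path with no crossing has length at least $\angle(\alpha,\beta)$. A path with two or more has length at least $2\pi-2\varepsilon\ge\pi+2\varepsilon$. A non-exceptional path with one crossing must also travel between distinct germs of $\mathcal A$, so its length is at least $(\pi-\varepsilon)+3\varepsilon$.

*The charts are CAT(0).* Attaching the sectors of the first two kinds to $Y$ gives a CAT(0) space $Y_1$, by (T1). Let $F$ be the free group on the set of corner sectors. Take copies $Y_1\times\{f\}$ for $f\in F$. For each corner sector $\sigma$ and each $f$, attach a copy of $\sigma$ by its first radius to $Y_1\times\{f\}$ and by its second to $Y_1\times\{f\sigma\}$. The resulting space $Z$ is glued along segments in the pattern of a tree, so it is CAT(0). Moreover $Z/F=Y'$.

A path in the link of $Z$ from $\xi$ to $f\xi$, with $f\ne1$, projects to a loop in $\Lambda'$ whose crossings of corner arcs spell a conjugate of $f$. Remove one such crossing. The remaining path is not exceptional in (†): otherwise, by (c), it would return along the same arc, and $f$ would be trivial. By (†) and (b), the loop has length at least
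$$(\pi-\varepsilon)+(\pi+2\varepsilon)=2\pi+\varepsilon .$$
By Lemma 3, $Y'$ is CAT(0), with link $\Lambda'$.

*The new model.* Now (T4) gives an action $(G',X')$ satisfying (M1), in which the old marked points keep their stabilizers. By van Kampen's theorem, $G\to G'$ is onto. Let $N$ be its kernel. The preimage of $X/G$ in $X'$ is $X/N$, and $X\to X/N$ is a covering because stabilizers inject into $G'$.

Condition (M2) persists, since each old link gains only finitely many orbits of intervals, all of positive length. It is clear at the new points.

For (M3), note that all new points other than apices are regular. A regular point of $X$ stays regular, as it merely acquires new pages, unless it is marked, is a vertex, or is a point where a side joins or crosses another side or a spine. There are countably many such exceptions. The image of the old non-regular set is closed, so a nonconstant path of non-regular points must lie in that image. Lifting the path to $X$ proves (M3). ∎

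## 5. Proof of Proposition 1

Let $a$ fix $u$ and let $b$ fix $v\ne u$. Replacing $g$ by $gb$ if necessary, assume that $gu\neq v$. Take $\varepsilon$ from Lemma 4 for $\mathcal E=\{[u,v],[v,gu]\}$.

Choose two isosceles triangles with the same curvature and leg length, with bases of lengths $d(u,v)$ and $d(v,gu)$, and with base angles at least $(\pi-\varepsilon)/2$. Form a fan $D$ from $2k-1$ copies of the first and one copy of the second, where $k$ is so large that the apex has angle at least $2\pi$. Then (a) holds. Put
$$r=a^{n_1}b^{n_2}\cdots a^{n_{2k-1}}b^{n_{2k}}\,g,$$
and let $h_i$ be the product of the first $i$ powers. The segments
$$h_1[u,v],\quad h_2[v,u],\quad\dots,\quad h_{2k-1}[u,v],\quad h_{2k}[v,gu]$$
form a path from $u$ to $ru$. Extend it $r$-periodically and attach $D$ along it.

Up to translation, the turn at the $i$th corner is $\{\alpha_i,c_i^{n_i}\beta_i\}$. Here $c_i$ is $a$ or $b$, and $\alpha_i,\beta_i$ are germs at its fixed point that do not depend on the exponents. (They are among the initial germs of $[u,v]$, $[v,u]$, $[v,gu]$ and $[u,g^{-1}v]$.)

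By (M2), the angle of this turn tends to infinity with $n_i$. Germs have trivial stabilizers, so each orbit of turns occurs for at most two values of $n_i$. Choosing $n_1,\dots,n_{2k}$ large, one after another, therefore gives (b) and (c). Lemma 4 yields an extension $(G',X')$. By van Kampen's theorem, $G'=G/N$ with $N=\langle\!\langle r\rangle\!\rangle$.

Let $K$ be a $K(G,1)$ and let $K'=K\cup_re^2$. Since $X$ is contractible, there is a $G$-map $\widetilde K\to X$. Since $X\to X/N$ is a covering with deck group $N$, the induced map $\widetilde K/N\to X/N$ is a weak homotopy equivalence.

The spaces $\widetilde{K'}$ and $X'$ arise from $\widetilde K/N$ and $X/N$ by attaching one disc for each element of $G'$, along corresponding homotopy classes of loops. So the map extends to $\widetilde{K'}\to X'$ and induces an isomorphism on relative homology. By the five lemma, $\widetilde{K'}$ has the homology of the contractible space $X'$. Being simply connected, it is contractible. ∎

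## 6. Proof of Proposition 2

Assume that $a$ fixes no point. We find an axis for $a$, make one of its turns wide, use fins to reduce it to a one-edge loop in the quotient, and cone off that loop. The first two steps are compactness arguments, needed because the action is not proper.

**Step 1: $a$ has an axis $L$.** By cocompactness, there are a point $x$ and conjugates $a_n$ of $a$ with $d(x,a_nx)\to\inf_yd(y,ay)$. By (T3), it suffices to show that distances between points of $W=Gx\cup V$ take finitely many values below any bound. The set $W$ is uniformly discrete. So it suffices to consider geodesics $\gamma_n\colon[0,1]\to X$ of bounded length that meet $W$ exactly in their two endpoints, and to find a subsequence consisting of translates of one geodesic.

By Arzelà–Ascoli, assume that their projections to $X/G$ converge. Since the $\gamma_n$ are geodesics and $V$ is uniformly discrete, the limit visits marked points at only finitely many times. Choose a fine subdivision $0<t_1<\dots<t_m<1$ avoiding these times. After translating, assume that $\gamma_n(t_1)$ converges.

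Suppose that $\gamma_n(t_i)\to y$. By the Lebesgue number lemma, $\gamma_n[t_i,t_{i+1}]$ eventually lies in a fixed small ball about some point $z$, disjoint from its translates by $G\setminus G_z$. Hence $\gamma_n(t_{i+1})=g_nw_n$, with $g_n\in G_z$ and $w_n$ converging to some $w$. If $z$ is marked, then $y,w\ne z$ and $\gamma_n[t_i,t_{i+1}]$ misses $z$. Its endpoints thus subtend an angle less than $\pi$ at $z$, so $\angle_z(y,g_nw)$ is eventually bounded. By (M2), the $g_n$ take finitely many values. If $z$ is unmarked, they are all trivial. In both cases $\gamma_n(t_{i+1})$ converges along a subsequence.

We may thus assume that all the $\gamma_n(t_i)$ converge. The endpoints of $\gamma_n$ lie in $W$ and are close to $\gamma_n(t_1)$ and $\gamma_n(t_m)$. So they are eventually constant, as required.

**Step 2: the union $GL$ of the translates of $L$ is a graph with finitely many orbits of edges.** Let $J\subset L$ be one period of $a$. We claim that $J\cap gJ$ contains an unmarked point for only finitely many $g$.

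Otherwise there are distinct $g_n$ and unmarked points $x_n=g_ny_n$, with $x_n\to x$ and $y_n\to y$ in $J$. By discreteness of orbits, $g_ny=x$ for large $n$. So $x$ is marked, and $g_n$ takes a germ of $J$ at $y$ to a germ of $J$ at $x$. At most four elements do this, a contradiction.

As vertices, take all translates of the marked points of $J$ and of the endpoints of these finitely many intersections, including $J$ itself.

**Step 3: making one turn wide.** By (M3), $L$ contains an interval of regular points. So some point $p$ inside an edge of $L$ is the centre of a ball in a book whose spine runs along $L$. (If $L$ leaves the given spine, move into a page and use $L$ as the spine there.) Take the radius $\rho$ so small that the closed ball consists of unmarked regular points, is disjoint from its translates, and meets $GL$ only in the spine.

If there are no pages, the turn of $L$ at $p$ is already wide. Otherwise, write the metric of each page in polar coordinates as
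$$dt^2+s(t)^2d\theta^2,\qquad s(t)=\sinh(kt)/k,\qquad 0\le t\le\rho,$$
where $\theta$ ranges over a unit sphere or a semicircle. Fix a small $c>0$, the same for all pages. Replace $s$ by a smooth convex function $f$ on $[c,\rho]$ that equals $s$ near $\rho$ and equals $\lambda(t-c)$ near $c$, with $\lambda>1$. To obtain $f$, follow the tangent line from $(c,0)$ to the graph of $s$, continue along the graph, and smooth.

The sectional curvatures of the new metric are convex combinations of $-f''/f$ and $(1-f'^2)/f^2$, so they are nonpositive. Near its centre, the page is the Euclidean cone over a sphere or semicircle scaled by $\lambda$. The spine is still geodesic in each page.

Make this change in every translate of the ball. By (T1), (T2) and (T4), the space remains CAT(0). It is still a model: geodesics in the new pages are determined by their directions, and the new non-regular points lie in disjoint balls away from the old ones. The line $L$ is still an axis, and its angle at $p$ is now $\pi\min\lambda>\pi$.

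**Step 4: attaching a fin.** Orient the edges of $L$ along $L$. Call two of them *alike* if an element of $G$ takes one to the other, preserving orientation.

Suppose that consecutive edges $e,e'$ are not alike and that the turn $\tau$ between them is wide. Let $\mathcal E$ be the set of edges in one period of $L$. For small $\varepsilon$, attach along $ee'$ a fin with corner angle $\pi-\varepsilon$. Condition (c) holds because interior points of edges are not translates of vertices. So Lemma 4 applies. The group is unchanged, because the fin collapses onto its attached sides.

Distinct translates of $e\cup e'$ contained in $L$ cannot share an edge, since that would make $e$ and $e'$ alike. Replace each of them by the free side of its fin. This gives an $a$-invariant path $L'$ with fewer edges per period.

At a surviving vertex, the old turn of $L$ is not a translate of $\tau$. By (†), its angle is still at least $\pi$, and it is still wide if it was wide before. A new edge enters the link at the tip of a dead-end interval attached at the old germ, so using it strictly increases the angle. Thus:

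> $L'$ is an axis of $a$. Its turns at the ends of new edges are wide, and wide turns at surviving vertices remain wide.

The union $GL'$ is again a graph with finitely many orbits of edges. We rename $L'$ as $L$.

**Step 5: reducing to one edge.** Begin by making the translates of $p$ vertices. The two edges at $p$ are not alike, since only the first ends in $Gp$. So Step 4 applies at $p$.

After any application of Step 4, every edge alike to a given new edge has wide turns at both ends. Unless all edges of $L$ are alike, one of these edges is adjacent to an edge not alike to it, and Step 4 applies again. The number of edges per period decreases each time. We therefore reach an axis whose edges are all alike and whose turns at vertices are all wide.

If its vertices are marked, add the midpoints of the edges as vertices, and apply Step 4 at the marked vertices until none remains on $L$. This is allowed because, of the two half-edges at such a vertex, only the first ends at a marked point. Then resume the process of the previous paragraph, which creates no vertices.

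Now all edges of $L$ are alike, all turns at vertices are wide, and all vertices are unmarked. Number the edges consecutively, and let $t_i\in G$ take $e_i$ to $e_{i+1}$. The elements $t_i$ and $t_{i+1}$ agree on the unmarked vertex $e_i\cap e_{i+1}$, so they are equal. Hence a single element $t$ shifts $L$ by one edge, and $a$ is a power of $t$.

**Step 6: coning off.** Along one $t$-period of $L$, attach a fan made of one triangle, with its apex marked by $\mathbb Z$. There is only one corner, and its turn is wide. So Lemma 4 applies once the corner angle is close enough to $\pi$. By van Kampen's theorem the new group is $G*_{\langle t\rangle}\mathbb Z=G$, and $\langle t\rangle$ is the stabilizer of a lift of the apex. In particular, $a$ fixes a point. ∎

This completes the proof of Theorem A.

**Remark.** Theorem B also gives the embedding theorem of [FS]: for $n\ge2$, a countable group of geometric dimension at most $n$ embeds in a finitely generated simple group of dimension $n$. We do not recover their results on quotients of arbitrary hyperbolic or acylindrically hyperbolic groups, which Theorem A does not need.

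## References

* [Bo] A. Borel, *Compact Clifford–Klein forms of symmetric spaces*, Topology 2 (1963).
* [BH] M. Bridson and A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.
* [Br] S. Brown, *A gluing theorem for negatively curved complexes*, arXiv:1510.02716.
* [FS] F. Fournier-Facio and B. Sun, *Dimensions of finitely generated simple groups and their subgroups*, arXiv:2503.01987.
* [FSa] F. Fournier-Facio and R. Sauer, *Kazhdan groups of dimension 16 with prescribed second $\ell^2$-Betti number*, arXiv:2601.00074.
* [Gr] M. Gromov, *CAT($\kappa$)-spaces: construction and concentration*, Zap. Nauchn. Sem. POMI 280 (2001).
* [Hu] M. Hull, *Small cancellation in acylindrically hyperbolic groups*, arXiv:1308.4345.
* [Ob] V. N. Obraztsov, *An imbedding theorem for groups and its corollaries*, Math. USSR-Sb. 66 (1990).
* [Ol1] A. Yu. Ol'shanskii, *Geometry of defining relations in groups*, Kluwer, 1991.
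* [Ol2] A. Yu. Ol'shanskii, *On residualing homomorphisms and $G$-subgroups of hyperbolic groups*, Internat. J. Algebra Comput. 3 (1993).
* [Su] B. Sun, *Cohomology of group theoretic Dehn fillings I: Cohen–Lyndon type theorems*, arXiv:1809.08762.
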